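\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem*{defi}{Definition}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}

\title{Validity of the continuum model for alignment\\ of self-propelled particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
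We consider the kinetic Vicsek model with density-dependent parameters and anisotropic observation kernels, whose hydrodynamic limit was computed formally by Frouvelle. We prove this limit, in any dimension, as long as the macroscopic solution is smooth and takes its values among spectrally stable equilibria. The initial datum may be far from local equilibrium, and the rate of convergence is optimal.

The stability condition cannot be replaced by hyperbolicity of the limit system. Strong convergence fails as soon as there is a growing mode, and such modes exist for some models whose limit is hyperbolic everywhere.

For constant parameters and isotropic or local interaction, we then show that the condition holds for every noise intensity and every dimension. This justifies the self-organized hydrodynamics of Degond and Motsch without the constraint on the kinetic flux imposed in earlier work.
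\end{abstract}

\section{Introduction}

In the Vicsek model~\cite{V}, particles travel at unit speed and turn towards the average direction of their neighbors, up to some noise. Degond and Motsch~\cite{DM} obtained a large-scale description of a time-continuous version of these dynamics. Since only mass is conserved, they introduced generalized collisional invariants to close the equations. Frouvelle~\cite{F} extended their derivation to parameters depending on the local density and to kernels with an angle of vision. His main theorem states that the limit is, formally, a first order system for a density and a unit vector. He also showed that this system is hyperbolic exactly when one coefficient~$\lambda$ is positive, and he left open the proof of convergence.

The closest convergence results we know are those of Jiang, Xiong and Zhang~\cite{JXZ} and, with a surrounding fluid, of Jiang, Luo and Zhang~\cite{JLZ}. They concern constant parameters and localized interactions, in dimension two or three, and data close to local equilibrium. Both are stated in the class of kinetic solutions whose flux is \emph{equal} to that of the limit, at all points and times. This restriction freezes the target direction and makes the collision operator linear. It is a condition on the unknown solution, which the equation does not propagate in general.

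Without this restriction, the linearized collision operator is not dissipative for the scalar products in which transport is skew-symmetric. Perturbations whose wavelength is the mean free path~$\eps$ could then grow like~$e^{ct/\eps}$, and the limit system does not see them. The Cauchy theory at fixed~$\eps$~\cite{GK,BDM} and the study of the homogeneous equation~\cite{FKM,KM} do not address this point. The recent stability theorems~\cite{MSW,BF} deal with related models having a phase transition, below or near its threshold.

The goal of this paper is to remove the restriction and to determine when the formal theorem of~\cite{F} is true. We prove it under a spectral condition on constant equilibria, we show that this condition is necessary apart from marginal cases, and we verify it for the whole family of isotropic models with constant parameters.

Several of our tools are classical. The expansion follows Caflisch~\cite{C}, with initial layers as in Yong~\cite{Y}. At low frequency we use the criterion of Majda and Pego~\cite{MP} for viscosity matrices; diffusive corrections to the model of~\cite{DM} were computed formally in~\cite{DY}. At high frequency we use a compensator in the spirit of~\cite{SK}, obtained by time averaging as in~\cite{CKRZ}. The passage from linear to nonlinear instability rests on a fastest growing mode, as in~\cite{GS}.

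In Section~\ref{models}, we present the kinetic and continuum models. In Section~\ref{derivation}, we define stable densities and prove convergence (Theorem~\ref{limit}). In Section~\ref{unstable}, we show that the limit fails at unstable densities, which hyperbolicity does not rule out (Theorem~\ref{failure}). Finally, in Section~\ref{constant}, we prove that all densities are stable for constant parameters and isotropic kernels (Theorem~\ref{stability}). The longer computations are in two appendices.

\section{Kinetic and continuum dynamics}\label{models}

\subsection{The kinetic model}

Let $n\ge2$, $\T^n=(\mathbb R/2\pi\mathbb Z)^n$, and let $\Sp$ be the unit sphere of~$\mathbb R^n$. For a function $f(x,\omega)$ on $\T^n\times\Sp$, put $\rho_f=\int f\dd\omega$, $j_f=\int\omega f\dd\omega$, and
\[
\bar\rho=\int_{\mathbb R^n}\widetilde K\big(|y|,\tfrac y{|y|}\cdot\omega\big)\rho_f(x+\eps y)\dd y,\qquad
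\bar J=\int_{\mathbb R^n}K\big(|y|,\tfrac y{|y|}\cdot\omega\big)j_f(x+\eps y)\dd y .
\]
The kernels are nonnegative, bounded, compactly supported and of integral one. We suppose that $\widetilde K$ is $C^1$ in its second argument, with bounded derivative. Either kernel may also be a Dirac mass (local interaction), which we count as isotropic. Given smooth positive functions $\nu$ and~$d$ on $(0,\infty)$, the rescaled model of~\cite{F} is
\begin{gather}
\eps(\partial_tf+\omega\cdot\nabla_xf)=Q^\eps(f),\label{kin}\\
Q^\eps(f)=\nabla_\omega\cdot\Big(\sqrt{d(\bar\rho)}\,\nabla_\omega\big(\sqrt{d(\bar\rho)}f\big)-\nu(\bar\rho)(\Id-\omega\otimes\omega)\frac{\bar J}{|\bar J|}f\Big).\nonumber
\end{gather}
We will use it in the form
\begin{equation}\label{structure}
Q^\eps(f)=\nabla_\omega\cdot\big(d(\bar\rho)\nabla_\omega f+V(\omega,U^\eps f)f\big),\qquad U^\eps f=(\bar\rho,\nabla_\omega\bar\rho,\bar J).
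\end{equation}
Here $V$ is smooth where $\bar\rho>0$ and $\bar J\ne0$. For each~$\omega$, $U^\eps f$ is the convolution of $(\rho_f,j_f)$ with measures whose mass is bounded uniformly in $\omega$ and~$\eps$.

For smooth~$f$, Taylor's formula gives $Q^\eps(f)\sim Q(f)+\eps Q_1(f)+\cdots$. The moments of the kernels are rotation equivariant functions of~$\omega$, so all these terms are smooth. The operator $Q$ acts only on~$\omega$, and vanishes on the equilibria
\[
\cM(\rho,\Omega)=\rho M,\qquad M(\omega)=\frac{e^{\kappa\,\omega\cdot\Omega}}{\int_\Sp e^{\kappa\,\upsilon\cdot\Omega}\dd\upsilon},\qquad\kappa=\frac{\nu(\rho)}{d(\rho)},\quad\Omega\in\Sp .
\]

\subsection{The continuum model}

We write $\mu=\omega\cdot\Omega$, $\av g=\int gM\dd\omega$, $\av{g,g'}=\av{g\,\overline{g'}}$, and
\[
Ag=-M^{-1}\nabla_\omega\cdot(M\nabla_\omega g).
\]
Let $y_1,\dots,y_{n-1}$ be the coordinates of $\omega$ in an orthonormal basis of~$\Omega^\perp$, and let $\Pi$ be the orthogonal projection of $L^2(M)$ on their span. The generalized collisional invariants are spanned by $1$ and the functions $A^{-1}y_i=h(\mu)y_i$, where $h>0$ \cite[Proposition~3.1]{F}. We denote by $P$ the projection on the range of $D\cM(\rho,\Omega)$, along the space of functions whose integrals against these invariants vanish.

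The computation of \cite[Section~3.3]{F} can be stated as follows. For any smooth fields $\rho>0$ and~$\Omega$,
\begin{equation}\label{formal}
P\big[(\partial_t+\omega\cdot\nabla_x)\cM-Q_1(\cM)\big]=D\cM\,[\mathsf E_\rho,\mathsf E_\Omega],
\end{equation}
where $\mathsf E_\rho$ and $\mathsf E_\Omega$ are the left-hand sides of the continuum model
\begin{equation}\label{soh}
\begin{gathered}
\partial_t\rho+\nabla_x\cdot(c_1\rho\Omega)=0,\\
\partial_t\Omega+c_2(\Omega\cdot\nabla_x)\Omega+\frac\lambda\rho(\Id-\Omega\otimes\Omega)\nabla_x\rho=0 .
\end{gathered}
\end{equation}
The coefficients are smooth functions of~$\rho$, determined by~\eqref{formal}, and $c_1=\av\mu$. We need the other two explicitly only for isotropic kernels, in which case
\begin{equation}\label{lambda}
c_2=\widetilde c_1=\frac{\av{\mu hy_1^2}}{\av{hy_1^2}},\qquad
\lambda=\frac1\kappa+\rho\frac{\dot\kappa}\kappa(\widetilde c_1-c_1).
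\end{equation}
The dot is the derivative in~$\rho$. When $\lambda>0$, system~\eqref{soh} is symmetrized by the quadratic form
\begin{equation}\label{form}
\lambda|\rho'|^2+c_1\rho^2|\Omega'|^2,\qquad(\rho',\Omega')\in\mathbb R\times\Omega^\perp .
\end{equation}
Smooth data with $\lambda>0$ therefore give smooth solutions for a short time; see also~\cite{DLMP}.

\section{Derivation of the continuum model}\label{derivation}

We write $H^j$ for the Sobolev spaces on~$\Sp$, $|\cdot|_j$ for their norms, and $(\cdot,\cdot)$ for the unweighted $L^2$ product.

\subsection{Step 1: linearization at an equilibrium}

Take $\eps=1$ in~\eqref{kin} and linearize at a constant equilibrium $\cM(\rho,\Omega)$. A perturbation $e^{i\xi\cdot x}g(t,\omega)$, with $\xi\in\mathbb R^n$, satisfies
\[
\partial_tg=\cL(\xi)g,\qquad\cL(\xi)=\mathcal C(\xi)-i\,\omega\cdot\xi .
\]
By~\eqref{structure}, the operator $\mathcal C:H^1\to H^{-1}$ and its derivatives in $(\rho,\Omega,\xi)$ are bounded uniformly in~$\xi$, and
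\begin{equation}\label{coercive}
2\re(\mathcal Cg,g)\le-c|g|_1^2+C|g|_0^2 .
\end{equation}
Thus $\cL(\xi)$ generates an analytic semigroup and has compact resolvent.

\begin{defi}
A density $\rho$ is \emph{stable} if $\lambda(\rho)>0$ and the eigenvalues $z$ of $\cL(\xi)$ satisfy:
\begin{itemize}
\item[\rm(S1)] $\re z<0$ for all $\xi\ne0$;
\item[\rm(S2)] $\re z\le-c|\xi|^2$ for some $c>0$ and all small~$\xi$.
\end{itemize}
It is \emph{unstable} if some $\cL(\xi)$ has an eigenvalue with positive real part.
\end{defi}
By rotation invariance these notions do not depend on~$\Omega$.

Let us describe low frequencies. The operator $\cL_0=\cL(0)=DQ(\cM)$ vanishes on the range of~$P$. Since $\av{y_i^2}=c_1/\kappa$, we have $\cL_0(Mg)=-dMA(g-\Pi g)$ when $\av g=0$. Hence $P\cL_0=0$. If $Mg\in\ker P$ is an eigenfunction, then
\[
z\av{A^{-1}g,g}=-d\av{|g-\Pi g|^2}<0 .
\]
So $e^{t\cL_0}(\Id-P)$ decays exponentially.

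For small~$\xi$, let $P(\xi)$ be the spectral projection continuing~$P$, and let $\mathcal U=PP(\xi)+(\Id-P)(\Id-P(\xi))$. Then $\mathcal U\cL\,\mathcal U^{-1}$ commutes with~$P$. By perturbation theory~\cite{K}, its restriction to the range of $P$ is
\begin{equation}\label{reduced}
\mathsf L(\xi)=-i\mathsf B(\xi)-\mathsf D(\xi)+O(|\xi|^3),\qquad
\mathsf D=P\cL_1\cL_0^{-1}(\Id-P)\cL_1P-P\cL_2P .
\end{equation}
Here $\cL_j$ is the term of degree $j$ in the Taylor series of~$\cL$. By~\eqref{formal}, $\mathsf B=iP\cL_1P$ is the symbol of~\eqref{soh}. If $\lambda>0$, we equip the range of $P$ with the form~\eqref{form}, for which $\mathsf B$ is self-adjoint.

\begin{lemma}\label{mp}
Suppose $\lambda>0$. Then {\rm(S2)} holds if and only if, for each $\xi\neq0$, the form of $\mathsf D(\xi)+\mathsf D(\xi)^*$ is positive definite on every eigenspace of~$\mathsf B(\xi)$.
\end{lemma}
The proofs of this lemma and of the next three propositions are in Appendix~\ref{appA}.

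\subsection{Step 2: initial layer and expansion}

We fix a smooth datum $f^{in}\ge0$ whose flux $j_{f^{in}}$ vanishes nowhere. A function of $(\tau,x,\omega)$ is said to be \emph{decaying} if it and each of its derivatives tend to zero exponentially as $\tau\to\infty$, uniformly in $(x,\omega)$.

\begin{prop}[Initial layer]\label{layer}
The problem $\partial_\tau\Gamma_0=Q(\Gamma_0)$, $\Gamma_0(0)=f^{in}$, has a global smooth solution, and $|j_{\Gamma_0}|$ is bounded below. There is a smooth field $\Omega^{in}:\T^n\to\Sp$ such that $F_0=\Gamma_0-\cM(\rho_{f^{in}},\Omega^{in})$ is decaying.
\end{prop}
If $f^{in}$ is a local equilibrium, then $F_0=0$ and $\Omega^{in}$ is its direction.

\begin{prop}[Approximate solution]\label{approx}
Let $(\rho,\Omega)$ be a smooth solution of~\eqref{soh} on $[0,T]$ with data $(\rho_{f^{in}},\Omega^{in})$, such that $\rho>0$ and $\lambda(\rho)>0$. There are smooth $f_k$ and decaying $F_k$, with $f_0=\cM(\rho,\Omega)$, such that for every~$N$ the function
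\[
f_a=\sum_{k=0}^N\eps^k\big(f_k(t)+F_k(t/\eps)\big)
\]
equals $f^{in}$ at $t=0$ and solves~\eqref{kin} up to an error $O(\eps^{N+1})$ in $L^\infty(0,T;H^s_xH^{-1}_\omega)$, for all~$s$.
\end{prop}

\subsection{Step 3: limit as $\eps\to0$}

\begin{thm}\label{limit}
Let $f^{in}\ge0$ be smooth with nowhere vanishing flux. Let $(\rho,\Omega)$ be a smooth solution of~\eqref{soh} on $[0,T]$ with data $(\rho_{f^{in}},\Omega^{in})$, and suppose that every value of $\rho$ is stable. Let $s>n/2$ be an integer, and take data $f^\eps(0)=f^{in}+O(\eps^{s+1})$ in $H^s_xL^2_\omega$.

Then, for small~$\eps$, equation~\eqref{kin} has a unique solution
\[
f^\eps\in\cY=C([0,T];H^s_xL^2_\omega)\cap L^2(0,T;H^s_xH^1_\omega)
\]
with $\bar\rho$ and $|\bar J|$ bounded below, and
\[
\sup_{0\le t\le T}\big\|f^\eps(t)-\cM(\rho(t),\Omega(t))-F_0(t/\eps)\big\|_{H^s_xL^2_\omega}\le C\eps .
\]
\end{thm}

\subsubsection{A symmetrizer depending on the frequency}

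The next statement plays the role that an entropy has in the usual hydrodynamic limits.

\begin{prop}[Symmetrizer]\label{sym}
For $\rho$ in a compact set of stable densities, there are self-adjoint operators $S(\rho,\Omega,\xi)\ge c>0$ on $L^2(\Sp)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $S$ and its derivatives in $(\rho,\Omega)$ are bounded and Lipschitz in~$\xi$, as operators on $L^2$ and on~$H^1$.
\item[\rm(ii)] $\mathcal D=-S\cL-\cL^*S$ and its derivatives in $(\rho,\Omega)$ are of class $W^{2,\infty}$ in~$\xi$, as operators from $H^1$ to~$H^{-1}$.
\item[\rm(iii)] $(\mathcal Dg,g)\ge c\,|(\Id-P)g|_1^2$.
\end{itemize}
\end{prop}

We quantize an operator-valued symbol by $\Op(a)(e^{ik\cdot x}g)=e^{ik\cdot x}a(x,\eps k)g$ for $k\in\mathbb Z^n$. As $S$ is only Lipschitz in~$\xi$, we include the calculus we need. Its last part is Friedrichs' proof of the sharp G\aa rding inequality.

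\begin{lemma}\label{calculus}
Let $a,a'$ be symbols with values in bounded operators between Hilbert spaces. Suppose that they and all their $x$-derivatives are bounded and Lipschitz in~$\xi$. Then, in operator norm on~$L^2_x$,
\[
\Op(a)=O(1),\quad\Op(a)\Op(a')=\Op(aa')+O(\eps),\quad\Op(a)^*=\Op(a^*)+O(\eps).
\]
If $a\ge0$, then $\re\Op(a)\ge-C\sqrt\eps$. If moreover $a$ and its $x$-derivatives are $W^{2,\infty}$ in~$\xi$, then $\re\Op(a)\ge-C\eps$.
\end{lemma}
\begin{proof}
Write $a=\sum_le^{il\cdot x}a_l(\xi)$. The norms of $a_l$ decrease faster than any power of~$|l|$. Moving $e^{il'\cdot x}$ across $\Op(a_l)$ shifts $\xi$ by~$\eps l'$, which gives the first three assertions.

Take an even real $\varphi\in C_c^\infty$ with $\int\varphi^2=1$, and put $\varphi_\zeta(\xi)=\eps^{-n/4}\varphi((\xi-\zeta)/\sqrt\eps)$. The operator $\int\Op(\varphi_\zeta)\,a(x,\zeta)\Op(\varphi_\zeta)\dd\zeta$ is nonnegative. Its matrix element from the mode $k$ to the mode $k+l$ is
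\[
\int\varphi\big(y+\tfrac{\sqrt\eps}2l\big)\varphi\big(y-\tfrac{\sqrt\eps}2l\big)\,a_l\big(\eps k+\tfrac\eps2l+\sqrt\eps y\big)\dd y .
\]
The weight is even in~$y$ and has integral $1+O(\eps|l|^2)$. So this element differs from $a_l(\eps k)$ by at most $C\eps^{j/2}(1+|l|^2)\|a_l\|_{W^{j,\infty}}$, for $j=1,2$. We conclude by summing over~$l$.
\end{proof}

\subsubsection{The linear estimate}

We use the norms
\[
\|R\|_j^2=\sum_{|\alpha|\le s}\int_{\T^n}|(\eps\partial_x)^\alpha R|_j^2\dd x,\qquad
\|R\|_\cY^2=\sup_t\|R\|_0^2+\int_0^T\|R\|_1^2\dd t .
\]
Let $f_a$ be given by Proposition~\ref{approx} with $N=s+1$, and consider
\begin{equation}\label{lin}
\eps(\partial_t+\omega\cdot\nabla_x)R=DQ^\eps(f_a)R+\eps G .
\end{equation}
For fixed~$\eps$, this problem is well posed in $\cY$ by the Galerkin method, since it is uniformly parabolic in~$\omega$ and the transport is skew-symmetric. Its coefficients are smooth in~$x$, so by density we may compute with solutions which are smooth in~$x$. We claim that, uniformly for small~$\eps$,
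\begin{equation}\label{linest}
\|R\|_\cY^2\le C\|R(0)\|_0^2+C\int_0^T\|G\|_{-1}^2\dd t .
\end{equation}

Evaluate the symbols $\mathcal C,\cL,S,P$ at $(\rho,\Omega)(t,x)$. The operator $\Op(\mathcal C)$ is obtained from $DQ^\eps(f_a)$ by replacing $(f_a,U^\eps f_a)$ with $(f_0,U^0f_0)$ in its coefficients. Since $F_0$ has zero mass, the diffusion coefficients differ by~$O(\eps)$. The other coefficients differ by $O(\eps+e^{-ct/\eps})$. Moreover, the commutator of $(\eps\partial_x)^\alpha$ with $\Op(\mathcal C)$ carries a factor~$\eps$. Hence $R_\alpha=(\eps\partial_x)^\alpha R$ solves $\eps\partial_tR_\alpha=\Op(\cL)R_\alpha+\eps G_\alpha$, with
\[
\|G_\alpha\|_{L^2_xH^{-1}}\le\|G\|_{-1}+C\|R\|_1+C\eps^{-1}e^{-ct/\eps}\|R\|_0 .
\]
Put
\[
E=\sum_\alpha\re(\Op(S)R_\alpha,R_\alpha),\qquad Z=\sum_\alpha\|(\Id-P)R_\alpha\|^2_{L^2_xH^1}.
\]
By Lemma~\ref{calculus}, $E$ is equivalent to $\|R\|_0^2$. Since $P$ maps $L^2$ to~$H^1$, we have $\|R\|_1^2\le C(E+Z)$. For the transport term we have the exact formula
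\[
[\eps\omega\cdot\nabla_x,\Op(S)]=\Op\big(i[\omega\cdot\xi,S]+\eps\,\omega\cdot\nabla_xS\big).
\]
Together with Lemma~\ref{calculus}, it gives $\Op(S)\Op(\cL)+\Op(\cL)^*\Op(S)=-\Op(\mathcal D)+O(\eps)$ as forms on $L^2_xH^1$. We apply the last assertion of that lemma, on the Hilbert space~$H^1$, to the difference of the two sides of~(iii). We get
\[
\frac{\mathrm dE}{\mathrm dt}+\frac c\eps Z\le C\|R\|_1\big(\|R\|_1+\|G\|_{-1}+\eps^{-1}e^{-ct/\eps}\|R\|_0\big).
\]
For small~$\eps$, the right-hand side is at most $\frac c{2\eps}Z+C(1+\eps^{-1}e^{-ct/\eps})E+C\|G\|_{-1}^2$. The factor of $E$ has a bounded integral, and Gronwall's lemma proves~\eqref{linest}.

\subsubsection{End of the proof of Theorem~\ref{limit}}

The function $f_a+R$ solves~\eqref{kin} if and only if $R$ solves~\eqref{lin} with $G=\eps^{-1}\mathcal Q(R)+O(\eps^N)$, where
\[
\mathcal Q(R)=Q^\eps(f_a+R)-Q^\eps(f_a)-DQ^\eps(f_a)R .
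\]
With our norms, $H^s_x$ is an algebra embedded in~$L^\infty$, both with constant $C\eps^{-n/2}$. For each~$\omega$, the norm of $U^\eps R$ in this algebra is at most $C\|R\|_0$. So~\eqref{structure} gives
\begin{equation}\label{quad}
\|\mathcal Q(R)-\mathcal Q(R')\|_{-1}\le C\eps^{-n/2}\sum_{j=0}^1\big(\|R\|_j+\|R'\|_j\big)\|R-R'\|_{1-j},
\end{equation}
as long as $\eps^{-n/2}(\|R\|_0+\|R'\|_0)$ is small. This smallness also keeps $\bar\rho$ and $|\bar J|$ bounded below.

By \eqref{linest} and~\eqref{quad}, the fixed point problem for $R$ is a contraction on a ball of radius $C\eps^N$ in~$\cY$. Indeed its Lipschitz constant is $O(\eps^{N-1-n/2})$, and $N-1=s>n/2$. The same estimates and continuity in time confine any solution to this ball, which proves uniqueness. Finally $\|R\|_{H^s_xL^2_\omega}\le C\eps^{N-s}=C\eps$.\qed

\begin{remark}
For fixed $t>0$ we have $f^\eps=f_0+\eps f_1+O(\eps^2)$ in~$L^2$, and $\cL_0f_1$ is the expression in brackets in~\eqref{formal}. The error is thus exactly of order~$\eps$, unless this expression vanishes.
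\end{remark}

\section{Unstable densities}\label{unstable}

In view of~\cite{F}, one would like Theorem~\ref{limit} to hold whenever $\lambda>0$. This is false, even for constant solutions of~\eqref{soh}.

\begin{thm}[Failure of the limit]\label{failure}\leavevmode
\begin{itemize}
\item[\rm(i)] Let $\rho$ be unstable, $T>0$, and let $s>n/2$ be an integer. There are $\Omega\in\Sp$, $c>0$ and, along a sequence $\eps\to0$, nonnegative solutions $f^\eps\in\cY$ of~\eqref{kin} such that
\[
\|f^\eps(0)-\cM(\rho,\Omega)\|_{H^s_xL^2_\omega}\le e^{-c/\eps},\qquad\|f^\eps(T)-\cM(\rho,\Omega)\|_{L^2}\ge c .
\]
\item[\rm(ii)] Every density with $\lambda<0$ is unstable.
\item[\rm(iii)] In every dimension, there are models with isotropic kernels such that $\lambda(\rho)>0$ for all $\rho>0$, while $\rho=1$ is unstable.
\end{itemize}
\end{thm}
\begin{proof}
(i) Choose $\Omega$ so that an unstable frequency $\xi_*$ lies along the first axis. We first take $\eps=1$ and work with functions of $x_1$ of period $2\pi/|\xi_*|$. The high frequency construction of Appendix~\ref{appsym} does not use stability, and excludes growing modes for large~$|\xi|$. So among the eigenvalues of $\cL(l\xi_*)$, $l\in\mathbb Z$, there is one, $z$, with largest real part $a>0$. Let $g$ be its eigenfunction and $\Psi=\re(e^{z\tau+il\xi_*\cdot x}g)$. Since $l\ne0$, we have $\Psi(0)\ne0$.

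Apply the intermediate frequency construction to $\cL(l\xi_*)-\frac32a$ for finitely many~$l$, and the high frequency one to the other values. We obtain uniformly equivalent norms whose dissipation controls~$|\cdot|_1^2$. Hence the linearized equation with a source can be solved on $(-\infty,0]$, with the estimate~\eqref{linest} for $e^{-3a\tau/2}R$ and $e^{-3a\tau/2}G$, and no initial term.

By~\eqref{quad}, for small $\theta>0$ a contraction gives an exact solution $F=\cM+\theta\Psi+R$ on $(-\infty,0]$, with $\|e^{-3a\tau/2}R\|_\cY\le C\theta^2$. In particular $F(0)\ne\cM$. As $F$ solves a Fokker--Planck equation with bounded coefficients, the integral of its negative part is nonincreasing. This integral tends to zero at~$-\infty$, so $F\ge0$. It remains to take $\eps=|\xi_*|/k$ with $k\in\mathbb N$, and $f^\eps(t,x)=F((t-T)/\eps,x/\eps)$.

(ii) For $\xi\perp\Omega$, the numbers $\pm|\xi|\sqrt{\lambda c_1}$ are eigenvalues of~$\mathsf B(\xi)$. If $\lambda<0$, then \eqref{reduced} gives a growing mode for all small nonzero $\xi\perp\Omega$.

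(iii) Take $d=1$, $\nu(\rho)=\rho^{-p}$ with $p>0$, and any isotropic~$K$. Let $\widetilde K$ be the normalized indicator function of the ball of radius~$L$. We have $\widetilde c_1<c_1$ (see Appendix~\ref{appgap}), so $\lambda>0$ everywhere by~\eqref{lambda}.

The Fourier transform of $\widetilde K$ has the form $\chi(L|\xi|)$, and $\chi(r_0)<0$ for some~$r_0$. The operator $\cL(\xi)$ depends on $\dot\nu$ and $\widetilde K$ only through the product $\dot\nu\,\chi(L|\xi|)$. So for $\rho=1$ and $|\xi|=r_0/L$, it coincides with the operator of a model with local~$\widetilde K$, $\kappa=1$ and $\dot\kappa=p|\chi(r_0)|$. This auxiliary model does not depend on~$L$, and has $\lambda=1-p|\chi(r_0)|(c_1-\widetilde c_1)$. We fix $p$ so that this is negative, take $L$ large, and apply the proof of~(ii).
\end{proof}

\section{Stability for constant parameters}\label{constant}

\begin{thm}\label{stability}
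Let $n\ge2$, let $\nu$ and $d$ be any positive constants, and let $K$ be isotropic or local. Then every density is stable. Consequently, the convergence in Theorem~\ref{limit} holds on every interval on which \eqref{soh} has a smooth solution with $\rho>0$.
\end{thm}

Here $\lambda=1/\kappa>0$. By a change of units we suppose $d=1$. After division by~$M$, the operator $\cL(\xi)$ becomes
\begin{equation}\label{Lm}
g\mapsto-i(\xi\cdot\omega)g-A(g-m\Pi g),
\end{equation}
where $m\in[-1,1]$ is the Fourier transform of $K$ at~$\xi$.

We will show that there is no purely imaginary eigenvalue. An exact identity excludes frequencies whose component along $\Omega$ is not small, and a quadratic test function excludes the others. In this section $\|g\|^2=\av{g,g}$, $\av{g,g'}_A=\av{Ag,g'}$ and $\|g\|_A^2=\av{g,g}_A$.

\subsection{Notation and spectral gaps}

We choose coordinates such that $\xi\cdot\omega=\xi_\parallel\mu+\xi_\perp y_1$ with $\xi_\perp\ge0$. Put $X=\kappa/c_1$, and let $c_1'$ be the value of $c_1$ in dimension $n+2$, for the same~$\kappa$. We consider the two unit vectors
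\[
\phi=\sqrt X\,y_1\quad(\text{we set }\iota=1),\qquad\phi=\sqrt X\,y_2\quad(\text{if }n\ge3;\text{ we set }\iota=0).
\]
Let $\mathcal H$ be the space of $H^1$ functions which are orthogonal to $1$ and~$\phi$, and have the parity of $\phi$ in each of $y_2,\dots,y_{n-1}$. We write $u=u_e+u_o$ for the even and odd parts under $y\mapsto-y$. The dual norm is $\|F\|_*=\sup\{|\av{F,u}|:u\in\mathcal H,\ \|u\|_A\le1\}$.

The lack of symmetry of~\eqref{Lm} is measured by
\[
r=\phi-c_0A^{-1}\phi,\qquad c_0=\av{A^{-1}\phi,\phi}^{-1},\qquad\delta=\|r\|_A .
\]
The function $r$ is odd and belongs to~$\mathcal H$. Since $A\phi=(n-1+\kappa\mu)\phi$, we have $\delta>0$ and
\begin{equation}\label{ur}
\av{u,\phi}_A=\av{u,r}_A=\kappa\av{u,\mu\phi}\qquad(u\in\mathcal H).
\end{equation}
Finally, let $\Lambda=\frac{n+1}2+\big(\kappa^2+(\frac{n+1}2)^2\big)^{1/2}$, $b=\kappa/\Lambda\in(0,1)$, and
\[
\ell_e=\frac{n-1}{n+1}\Lambda,\qquad\ell_z=\frac{2n+1}{2n+2}\Lambda,\qquad\ell_o=n-1+\frac n{n+1}\ell_z,\qquad\ell=n-1+\ell_z+\kappa c_1' .
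\]

\begin{lemma}\label{gaps}
For all $u\in\mathcal H$,
\begin{gather}
\|u_e\|_A^2\ge\ell_e\|u_e\|^2,\qquad\|u_o\|_A^2\ge\ell_o\|u_o\|^2,\label{G1}\\
\|u_o\|_A^2-\kappa\av{(\mu-c_1')|u_o|^2}\ge\ell\,\|u_o\|^2,\label{G2}\\
|\av{y_1u_e,u_o}|\le\ell_z^{-1/2}\|u_e\|_A\|u_o\| .\label{G3}
\end{gather}
Moreover $\av{r,y_1^2\phi}\le0$, and
\begin{equation}\label{numbers}
\begin{gathered}
\delta^2\le\tfrac13,\qquad c_0\ge4\delta^2,\qquad n+1\le X+1\le\Lambda,\\
c_1'\ge\tfrac34b,\qquad bX\le X-1,\qquad\ell\ge\big(\tfrac76+\tfrac5{12}b^2\big)\Lambda .
\end{gathered}
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{appgap}.

\subsection{Identities for a neutral mode}

Let $\xi\ne0$ and $m\in[-1,1]$. Suppose that \eqref{Lm} has an eigenfunction $g$ with eigenvalue~$i\tau$, $\tau\in\mathbb R$. Put
\[
W=w+\xi_\perp y_1,\qquad w=\tau+\xi_\parallel\mu=t+\xi_\parallel(\mu-c_1') .
\]
This defines the real number~$t$; time plays no role in this section. By complex conjugation and a reflection of~$y_1$, we may suppose $t\ge0$. We also set
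\[
\eta=\xi_\perp/\sqrt X,\qquad\gamma=|\xi_\parallel|/\kappa,\qquad\bar w=\sup|w|,\qquad\beta=1-m .
\]
The operator $A+iW$ is invertible, since an element of its kernel is constant and $W\ne0$. So $\Pi g$ is a nonzero fixed vector of the matrix $m\Pi(A+iW)^{-1}A\Pi$. The reflections of $y_2,\dots,y_{n-1}$ show that this matrix is diagonal. We may therefore suppose that $\Pi g=\phi$, for one of the two choices of~$\phi$. Then
\[
g=\varrho+\phi-\beta r+u,\qquad Au+\beta c_0\phi+iWg=0,
\]
where $\varrho\in\mathbb C$, and $u=p+iq\in\mathcal H$ with $p,q$ real.

We test this equation against $g$ and~$r$, and take real parts. Then we test it against~$u_o$, and against any real $\zeta$ such that $\av{W\zeta}=0$, and take imaginary parts. By~\eqref{ur} and $\av{Wr}=0$, we obtain
\begin{gather}
\|u\|_A^2+m\av{p,r}_A+\beta c_0=0,\label{E1}\\
\av{p,r}_A=\av{Wq,r},\label{E2}\\
\tfrac{\xi_\parallel}\kappa\av{p,r}_A+\re\av{w(u_o-\beta r)+\xi_\perp y_1u_e,u_o}=0,\label{E3}\\
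\av{q,\zeta}_A+\av{W(\phi-\beta r+p),\zeta}=0.\label{E4}
\end{gather}
The first identity reads $\|u+\frac m2r\|_A^2+\beta c_0=\frac14m^2\delta^2$. It gives $\beta\le\delta^2/(4c_0)\le\frac1{16}$, and then
\begin{equation}\label{ball}
\|p-\beta r\|_A\le\delta,\qquad\|p_e\|_A\le\tfrac\delta2,\qquad\|u\|_A^2\le-\av{p,r}_A=-\av{Wq,r}.
\end{equation}
Note also that $u_o\neq0$. Otherwise \eqref{E1} would give $u=0$ and $\beta=0$, hence $Wg=0$.

\begin{lemma}\label{cone}
We have
\begin{equation}\label{wbar}
\bar w^2\le\tfrac74t^2+(X-1)\eta^2,\qquad\gamma\le\tfrac27t+0.26\,\eta .
\end{equation}
If $\xi_\parallel<0$ and $\gamma>t/50$, then $15\gamma^2+3\gamma t\le\eta^2$.
\end{lemma}
\begin{proof}
We may suppose $\xi_\parallel\ne0$; let $\chi$ be its sign. On odd functions of~$\mathcal H$, consider the form $\cF(f,f')=\av{f,f'}_A-\frac\kappa{\xi_\parallel}\av{wf,f'}$. By~\eqref{G2}, $\cF(f,f)\ge(\ell-\chi t/\gamma)\|f\|^2$. Subtracting $\kappa/\xi_\parallel$ times \eqref{E3} from~\eqref{E1}, we find
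\begin{equation}\label{key}
\|u_e\|_A^2+\cF(u_o,u_o)-\beta\cF(r,p_o)+\beta c_0=\frac{\kappa\xi_\perp}{\xi_\parallel}\re\av{y_1u_e,u_o}.
\end{equation}
By~\eqref{G3}, the right-hand side is at most $\|u_e\|_A^2+\frac{\xi_\perp^2}{4\gamma^2\ell_z}\|u_o\|^2$.

Suppose first that $\frac9{10}(\ell-\chi t/\gamma)>\frac{\xi_\perp^2}{4\gamma^2\ell_z}$. Then $\cF$ is positive, so that $\beta\cF(r,p_o)\le\frac1{10}\cF(u_o,u_o)+\frac52\beta^2\cF(r,r)$. As $u_o\ne0$, identity \eqref{key} forces $\frac52\beta\cF(r,r)>c_0$. Therefore
\[
\frac{128}5\delta^2\le\frac{8c_0^2}{5\delta^2}\le\cF(r,r)\le\delta^2+\Big(2\kappa+\frac t\gamma\Big)\frac{\delta^2}{\ell_o}.
\]
We have $\kappa\le\frac95\ell_o$ and $\ell_o\ge\frac83$. Hence $\gamma\le t/(21\ell_o)\le t/50$ and $|\xi_\parallel|\le t/10$, and the lemma follows.

In the opposite case, since $\frac{18}5\ell_z\ge3\Lambda$, we have
\begin{equation}\label{cone2}
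3\Lambda\gamma(\ell\gamma-\chi t)\le X\eta^2 .
\end{equation}
By~\eqref{numbers}, $\ell\ge\frac72$ and $3\Lambda\ell\ge\frac72(X+1)^2\ge15X$. This gives both assertions on~$\gamma$. With $a=|\xi_\parallel|=b\Lambda\gamma$, inequality \eqref{cone2} also gives
\[
\Big(\frac7{2b}+\frac54b\Big)a^2-3\chi at\le(X-1)\eta^2,
\]
and the coefficient of $a^2$ is at least~$\frac{19}4$.

If $\chi=-1$, then $\bar w^2\le(t+2a)^2\le\frac43t^2+\frac{19}4a^2+3at$, as required. If $\chi=1$, then $t-2a\le w\le t+(1-\frac34b)a$. The square of the lower bound is at most $t^2+\frac{19}4a^2-3at$. For the upper bound, it suffices that
\[
\tfrac34t^2-\big(5-\tfrac32b\big)at+\big(\tfrac7{2b}+\tfrac54b-(1-\tfrac34b)^2\big)a^2\ge0 .
\]
The discriminant of this form, multiplied by~$-b$, is $\frac{21}2-28b+\frac{93}4b^2-\frac{63}{16}b^3\ge\frac{21}2-28b+19b^2>0$.
\end{proof}

\subsection{Proof of (S1)}\label{S1}

Let $Y=\sqrt Xy_1\phi-\iota\in\mathcal H$ and $k=\|Y\|^2$. Put $k_0=\frac{2(X-1)}{X+2}$ if $n=2$, and $k_0=\frac X{X+2}$ if $n\ge3$. The following bounds are checked in Appendix~\ref{appnum}.

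\begin{lemma}\label{constants}
We have $k_0\le k\le\ell_e$, $k_0\le0.27X$, $\|Y\|_A^2\le2Xk$, and $0\le\iota\kappa(c_1-c_1')(\frac1k+\frac15)\le1$. If \eqref{wbar} holds, then the two numbers
\begin{equation}\label{N}
\frac{2X\delta^2}{k_0\ell_o}\Big(\frac{\bar w^2}{\ell_o}+\frac{X\eta^2}{\ell_z}\Big),\qquad
\delta^2\Big(\frac1{k_0}+\frac1{25}\Big)\Big(\frac{\bar w^2}{\ell_e}+\frac{X\eta^2}{\ell_o}\Big)
\end{equation}
are at most $\cN^2=\frac43\eta^2+\frac23t^2$.
\end{lemma}

Our test function is
\[
\zeta=\zeta_e+kB\phi,\qquad\zeta_e=\eta\Big(Y-\frac{\iota k}5\Big),\qquad B=\frac t5+\iota\,\xi_\parallel(c_1-c_1')\Big(\frac1k+\frac15\Big).
\]
As $\av{\mu\phi^2}=c_1'$, this choice of $B$ gives $\av{W\zeta}=0$. Moreover,
\begin{equation}\label{lower}
\av{W\phi,\zeta}=k\big((1-\tfrac\iota5)\eta^2+Bt\big)\ge k\big(\tfrac45\eta^2+Bt\big).
\end{equation}
By~\eqref{E4}, the left-hand side equals $I_1+kBI_2$, where
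\[
I_1=-\av{q,\zeta_e}_A-\av{W(p-\beta r),\zeta_e},\qquad I_2=-\av{q,r}_A-\av{W(p-\beta r),\phi}.
\]
Put $R_*=\|Wr\|_*$. From \eqref{G1}, \eqref{G3} and Lemma~\ref{constants}, we get
\begin{equation}\label{dual}
R_*^2\le\frac{k_0}{2X}\cN^2,\qquad R_*\|\zeta_e\|_A\le k\eta\cN,\qquad\delta\|W\zeta_e\|_*\le k\eta\cN .
\end{equation}

We first estimate~$I_1$. Define $q_r\in\mathcal H$ by $\av{q_r,f}_A=-\av{Wr,f}$ for $f\in\mathcal H$, so that $\|q_r\|_A=R_*$. For $\vartheta\in[0,1]$, put $\tilde q=q-\frac\vartheta2q_r$ and $\tilde p=p+\frac{1-\vartheta}2r$. A convex combination of the two bounds on $\|u\|_A^2$ in~\eqref{ball} gives
\[
\|\tilde q\|_A^2+\|\tilde p\|_A^2\le\tfrac14\big(\vartheta^2R_*^2+(1-\vartheta)^2\delta^2\big).
\]
On the other hand,
\[
I_1=\big(\tfrac12+\beta\big)\eta^2X\av{r,y_1^2\phi}-\av{\tilde q,\zeta_e}_A-\av{\tilde p,W\zeta_e},
\]
and the first term is nonpositive by Lemma~\ref{gaps}. We take $\vartheta=\delta^2/(\delta^2+R_*^2)$. The Cauchy--Schwarz inequality and~\eqref{dual} yield
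\[
I_1\le\frac12\Big(\frac{\delta^2R_*^2}{\delta^2+R_*^2}\big(\|\zeta_e\|_A^2+\|W\zeta_e\|_*^2\big)\Big)^{1/2}\le\frac12k\eta\cN .
\]

Next, \eqref{ball} gives $\|q\|_A\le R_*$, and we have $\av{W(p-\beta r),\phi}=\frac{\xi_\parallel}\kappa\av{p-\beta r,r}_A+\eta\av{p_e,Y}$. Hence
\[
2|I_2|\le2\delta R_*+2\gamma\delta^2+\eta\delta\sqrt{k/\ell_e}\le\tfrac37\cN+\tfrac23\gamma+\tfrac1{\sqrt3}\eta .
\]
Squaring shows that $\eta\cN\le1.2\,\eta^2+0.22\,t^2$ and $\frac37\cN\le0.495\,\eta+0.35\,t$. Comparing with~\eqref{lower} and using~\eqref{wbar}, we arrive at
\begin{equation}\label{G}
G_a(B):=0.4\,\eta^2-0.22\,t^2+2Bt-|B|(1.25\,\eta+at)\le0 .
\end{equation}
This holds with $a=0.55$ in all cases, and with $a=0.35$ if $\gamma\le0.26\,\eta$.

We now show that \eqref{G} is impossible. The function $G_a$ is concave. The number $B-t/5$ lies between $0$ and~$\xi_\parallel/\kappa$, and $(\eta,t)\ne0$ by~\eqref{wbar}.

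Suppose $B\ge0.18\,t$. We also have $B\le0.49\,t+0.26\,\eta$. At these two endpoints, $G_{0.55}$ equals
\[
0.4\,\eta^2-0.225\,\eta t+0.041\,t^2\qquad\text{and}\qquad0.075\,\eta^2-0.2355\,\eta t+0.4905\,t^2 .
\]
Both forms are positive definite, which contradicts~\eqref{G}.

Suppose $B<0.18\,t$. Then $\xi_\parallel<0$ and $\gamma>t/50$. By Lemma~\ref{cone}, $\Theta=\eta^2-15\gamma^2-3\gamma t\ge0$, so $0<\gamma\le0.26\,\eta$. It is enough to prove that $G_{0.35}$ is positive at $B_0=t/5-\gamma$. If $B_0\ge0$, we subtract $0.2\,\Theta$ and minimize over~$\gamma$:
\[
G_{0.35}(B_0)\ge0.2\,\eta^2-0.25\,\eta t+0.11\,t^2-\tfrac1{12}(1.05\,t-1.25\,\eta)^2\ge0.069\,\eta^2-0.032\,\eta t+0.018\,t^2 .
\]
If $B_0<0$, we subtract $0.3\,\Theta$ instead:
\[
G_{0.35}(B_0)\ge0.1\,\eta^2+0.25\,\eta t+0.25\,t^2-\tfrac1{18}(1.45\,t+1.25\,\eta)^2\ge0.013\,\eta^2+0.13\,t^2 .
\]
Both bounds are positive, and we have again a contradiction.

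So, for fixed $\xi\ne0$, the operator \eqref{Lm} has no imaginary eigenvalue for any $m\in[-1,1]$. Its eigenvalues in the right half-plane stay in a bounded set, and their number is therefore independent of~$m$. There are none for $m=0$. This proves~(S1).

\subsection{Proof of (S2)}

We use Lemma~\ref{mp}. Up to a constant factor, the basis formed by $1$ and the $\sqrt Xy_i$ is orthonormal for~\eqref{form}. By the symmetries described in Appendix~\ref{appsym}, it suffices to consider real eigenvectors of $\mathsf B(\xi)$ of the form $g_0=\varrho+a\phi$, with $a\in\{0,1\}$.

Let $-\tau$ be the eigenvalue, and define $W$ as above. Then $Wg_0$ is orthogonal to the generalized collisional invariants. So there is a real $q\in\mathcal H$, $q\neq0$, such that $Aq=-Wg_0$. Write $m=1-m_2|\xi|^2+O(|\xi|^4)$, where $m_2\ge0$. Pairing \eqref{reduced} with $\varrho+ac_0A^{-1}\phi=g_0-ar$, we see that the form of $\mathsf D$ at $g_0$ is
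\[
\|q\|_A^2+a\av{Wq,r}+a^2c_0m_2|\xi|^2 .
\]
Suppose that this is not positive. Then $a=1$ and $\|q\|_A^2\le-\av{Wq,r}$.

We repeat the previous argument with $u=iq$, $p=0$ and $\beta=0$. By~\eqref{ur}, we have $q_o=-\xi_\parallel r/\kappa$. So if $\xi_\parallel\ne0$, then $u_o\ne0$ and \eqref{key} holds with the sign~$\le$. This is all that the proof of Lemma~\ref{cone} needs. Identity~\eqref{E4} holds as well. In the estimate of $I_1$ we take $\vartheta=1$, so that $\tilde p=0$ and $I_1\le\frac12R_*\|\zeta_e\|_A\le\frac12k\eta\cN$. The estimate of $I_2$ is unchanged. We obtain~\eqref{G}, which is impossible. This ends the proof of Theorem~\ref{stability}.\qed

\begin{remark}
The constructions of Appendix~\ref{appsym} persist under perturbations of the model for which $\mathcal C$ and its first three $\xi$-derivatives change little, uniformly in~$\xi$. So stability is an open condition. For given~$\widetilde K$, it holds when $(\nu,d,\rho\dot\nu,\rho\dot d)$ is close to some $(\nu_0,d_0,0,0)$ and $K$, supported in a fixed ball, is close in $L^1$ to a given isotropic kernel. Theorem~\ref{limit} thus covers models having both features of~\cite{F}, at any noise level.
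\end{remark}

\section{Conclusion}

The continuum model of~\cite{F} is the limit of the kinetic equation at stable densities, and strong convergence can fail at unstable ones. Hyperbolicity does not decide between the two. For constant parameters and isotropic kernels only the first case occurs, and the limit holds without further condition as long as the macroscopic solution is smooth.

We have not treated the marginal densities, which are neither stable nor unstable. For strong anisotropy or strong dependence on the density, stability remains a spectral condition to be checked on the given model. Nothing is claimed after the formation of shocks, nor about weak limits in the unstable regime.

\appendix
\section{Proofs for Section~\ref{derivation}}\label{appA}

\subsection{Proof of Proposition~\ref{layer}}

For fixed~$x$, the argument is the entropy method of~\cite{FKM,KM}. The mass $\rho$ is constant. As long as $j=j_{\Gamma_0}\ne0$, the function $\Gamma_0\geq0$ solves a heat equation with a drift which is uniformly smooth in~$\omega$. So it is bounded in each~$H^m$, uniformly in $\tau$ and~$x$. With $\Omega=j/|j|$, we have
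\[
\partial_\tau|j|=-(n-1)d|j|+\nu\int\big(1-(\omega\cdot\Omega)^2\big)\Gamma_0\dd\omega .
\]
The integral is bounded below, because $\Gamma_0$ is bounded and has mass~$\rho$. Hence $|j|\ge c$, and the solution is global and smooth in all variables.

The relative entropy of $\Gamma_0$ with respect to $\cM=\cM(\rho,\Omega)$ equals $\int\Gamma_0\log\Gamma_0-\kappa|j|$, up to a constant. Its derivative is $-d\int\Gamma_0|\nabla_\omega\log(\Gamma_0/\cM)|^2$. The logarithmic Sobolev inequality holds for~$M$, which is a bounded perturbation of the uniform measure~\cite{HS}. So the relative entropy, and with it $\|\Gamma_0-\cM\|_{L^1}$, decays exponentially. By interpolation, $\partial_\tau\Gamma_0=Q(\Gamma_0)$ decays exponentially in each~$H^m$. Thus $\Gamma_0$ converges exponentially to an equilibrium $\cM(\rho,\Omega^{in})$, uniformly in~$x$.

Let $\cL_0$ be the linearization at this equilibrium. Its semigroup is bounded on~$H^m$, and has norm at most $C(1+\tau^{-1/2})$ from $H^{m-1}$ to~$H^m$. The difference $DQ(\Gamma_0)-\cL_0$ is exponentially small from $H^m$ to~$H^{m-1}$. By Duhamel's formula, the evolution operator of $DQ(\Gamma_0)$ is uniformly bounded on each~$H^m$.

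Each $x$-derivative of $\Gamma_0$ solves the linearized equation, with a source made of derivatives of lower order in~$x$. By induction, all derivatives of $\Gamma_0$ grow at most polynomially. Interpolating again, we find that $\partial_\tau\Gamma_0$ is decaying. So $\Omega^{in}$ is smooth and $F_0$ is decaying.\qed

\subsection{Proof of Proposition~\ref{approx}}

Inserting $\sum\eps^kf_k$ in~\eqref{kin} gives equations $\cL_0f_k=G_k(f_0,\dots,f_{k-1})$, where $\cL_0=DQ(f_0)$. By~\eqref{formal}, $PG_1=0$. When $PG_k=0$, the solutions are
\[
f_k=D\cM\,[w_k]+\cL_0^{-1}G_k,\qquad w_k(t,x)\in\mathbb R\times\Omega^\perp .
\]
The terms of $G_{k+1}$ which contain $f_k$ are
\[
(\partial_t+\omega\cdot\nabla_x)f_k-DQ_1(f_0)f_k-D^2Q(f_0)(f_1,f_k),
\]
with a factor $\frac12$ in the last one if $k=1$. Differentiating $Q(\cM)=0$ twice shows that $PD^2Q(f_0)$ vanishes on pairs of vectors of the range of~$P$. So the condition $PG_{k+1}=0$ is an inhomogeneous linear system for~$w_k$, even when $k=1$. By~\eqref{formal}, its principal part is that of~\eqref{soh}. It is thus symmetric hyperbolic for~\eqref{form}, and has a smooth solution on $[0,T]$ for any smooth~$w_k(0)$.

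We choose these data by induction. In the variable $\tau=t/\eps$, a series $\sum\eps^k\Gamma_k$ solves~\eqref{kin} formally if
\begin{equation}\label{inner}
\partial_\tau\Gamma_k=DQ(\Gamma_0)\Gamma_k+H_k(\Gamma_0,\dots,\Gamma_{k-1}),\qquad k\ge1,
\end{equation}
where $H_k$ collects the other terms of order~$k$. We solve these equations with $\Gamma_k(0)=0$. As above, $\Gamma_k$ and its derivatives grow at most polynomially.

The polynomials $p_k=\sum_{l\le k}\frac{\tau^l}{l!}\partial_t^lf_{k-l}(0)$ satisfy~\eqref{inner} with $p_j$ in place of~$\Gamma_j$, whatever $w_k(0)$ is. Suppose that $F_j=\Gamma_j-p_j$ is decaying for $j<k$. Let $E$ be the value of $\Gamma_k-p_k$ for $w_k(0)=0$. Then $\partial_\tau E-\cL_0E$ is decaying, where $\cL_0$ is taken at $t=0$. Hence $(\Id-P)E$ and $\partial_\tau PE$ are decaying. We define $w_k(0)$ by $D\cM\,[w_k(0)]=\lim_{\tau\to\infty}PE$. Then $F_k=\Gamma_k-p_k$ is decaying, and $f_a(0)=f^{in}$.

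The flux of $f_0(t)+F_0(t/\eps)$ is bounded below for small~$\eps$, since either $t$ is small or $t/\eps$ is large. By Taylor's formula, the error produced by $\sum_{k\le N}\eps^kf_k$ alone is $O(\eps^{N+1})$. Consider the additional error due to the~$F_k$, as a function of $\eps$ at fixed~$\tau$. Its Taylor coefficients vanish up to order~$N$, by~\eqref{inner}. Its derivative of order $N+1$ is $O((1+\tau)^{N+1}e^{-c\tau})$ in $H^s_xH^{-1}_\omega$. So it is $O(\eps^{N+1})$ as well.\qed

\subsection{Proof of Lemma~\ref{mp} and Proposition~\ref{sym}}\label{appsym}

\begin{proof}[Proof of Lemma~\ref{mp}]
The compression of $\mathsf D(\xi)$ to an eigenspace of $\mathsf B(\xi)$ is diagonal in an orthonormal basis. Indeed, if $\xi$ is not parallel to~$\Omega$, then $\mathsf B$ has two simple eigenvalues, and its remaining eigenspace is $\{0\}\times\{\Omega,\xi\}^\perp$. On this space the compression commutes with $O(n-2)$, so it is scalar. If $\xi$ is parallel to~$\Omega$, then $\mathsf B$ and $\mathsf D$ commute with $O(n-1)$. They are then scalar on $\mathbb R\times\{0\}$ and on $\{0\}\times\Omega^\perp$.

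The eigenvalues of $\mathsf L(\theta\xi)$ are $-i\theta\mathsf b-\theta^2\mathsf d+o(\theta^2)$, where $\mathsf b$ is an eigenvalue of $\mathsf B$ and $\mathsf d$ is an eigenvalue of the corresponding compression. So (S2) implies the stated positivity.

Conversely, suppose this positivity, and let $|\xi|=1$. As $\Sigma$ runs over self-adjoint matrices, $i[\Sigma,\mathsf B]$ runs over all self-adjoint matrices whose compressions to the eigenspaces of $\mathsf B$ vanish. So we can choose $\Sigma$ with $\mathsf D+\mathsf D^*+i[\Sigma,\mathsf B]>0$. This condition is open in the parameters and convex in~$\Sigma$. By a partition of unity, $\Sigma$ can be taken smooth in $(\rho,\Omega,\xi)$ for $|\xi|=1$. We extend it by homogeneity of degree one in~$\xi$. Then, for small~$\xi$,
\begin{equation}\label{low}
(\Id+\Sigma)\mathsf L+\mathsf L^*(\Id+\Sigma)\le-c|\xi|^2,
\end{equation}
which implies~(S2).
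\end{proof}

\begin{proof}[Proof of Proposition~\ref{sym}]
The required properties are preserved by smooth partitions of unity in $(\rho,\Omega,\xi)$. So we can treat three regions separately.

\emph{High frequencies.} By~\eqref{coercive}, there is an orthogonal projection $F$ on finitely many spherical harmonics such that $2\re(\mathcal Cg,g)\le-c|g|_1^2+C_0|Fg|_0^2$. Let $e=\xi/|\xi|$ and $F_\theta=e^{i\theta\omega\cdot e}Fe^{-i\theta\omega\cdot e}$. The operator $Z_e=C_0\int_0^L(1-\theta/L)F_\theta\dd\theta$ satisfies
\[
i[\omega\cdot e,Z_e]=-C_0F+\frac{C_0}L\int_0^LF_\theta\dd\theta .
\]
By the Riemann--Lebesgue lemma, the trace of $F_\theta F_{\theta'}$ tends to zero as $|\theta-\theta'|\to\infty$. So the last term tends to zero in Hilbert--Schmidt norm as $L\to\infty$, uniformly in $e$ by rotation invariance. We fix $L$ large and take $S=\Id+Z_e/|\xi|$. For large~$|\xi|$,
\[
2\re(S\cL g,g)=2\re(\mathcal Cg,g)+(i[\omega\cdot e,Z_e]g,g)+O(|\xi|^{-1}|g|_1^2)\le-\tfrac c2|g|_1^2 .
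\]
Properties (i) and (ii) hold because $Z_e$ is smoothing and depends smoothly on~$e$.

\emph{Intermediate frequencies.} Fix a point at which the spectrum of $\cL$ lies in the open left half-plane. Let $Z=\int_0^\infty e^{t\cL^*}e^{t\cL}\dd t$. This operator maps $L^2$ to~$H^1$, since $e^{t\cL^*}$ does so with norm at most $Ct^{-1/2}e^{-ct}$. It satisfies $2\re(Z\cL g,g)=-|g|_0^2$. By~\eqref{coercive}, $S=\Id+CZ$ gives $2\re(S\cL g,g)\le-c|g|_1^2$. The same operator $S$ works near the chosen point.

\emph{Low frequencies.} The last construction, with $e^{t\cL_0}(\Id-P)$ in place of~$e^{t\cL}$, gives a positive operator $S^\perp$ such that
\[
2\re(S^\perp\mathcal U\cL\,\mathcal U^{-1}g,g)\le-c|g|_1^2\qquad(g\in\ker P).
\]
This holds at $\xi=0$ and a given $(\rho,\Omega)$, hence nearby. We define $(Sg,g)$ as the form of $\Id+\Sigma$ at $P\mathcal Ug$, plus the form of $S^\perp$ at $(\Id-P)\mathcal Ug$. By~\eqref{low},
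\[
(\mathcal Dg,g)\ge c|\xi|^2|P\mathcal Ug|_0^2+c|(\Id-P)\mathcal Ug|_1^2 .
\]
Since $|(\mathcal U-\Id)g|_1\le C|\xi||g|_0$, this gives~(iii). The only factor which is not smooth is~$\Sigma$, and it is Lipschitz. In $\mathcal D$ it is multiplied by~$\mathsf L$, which vanishes at $\xi=0$. This proves (i) and~(ii).
\end{proof}

\section{Estimates for the von Mises distribution}

\subsection{Proof of Lemma~\ref{gaps}}\label{appgap}

\emph{Moments.} Primes denote quantities in dimension $n+2$. Under $\phi^2M$, the variable $\mu$ has the von Mises law of dimension $n+2$. From $A\mu=(n-1)\mu-\kappa(1-\mu^2)$ we get $\av{y_i^2}=1/X$, and then $\av{\phi^2y_1^2}=(1+2\iota)/X'$. Computing $\|\phi\|_A^2$ in two ways gives $X-1=n-1+\kappa c_1'$, that is, $\kappa^2=X'(X-n)$. It follows that
\[
v:=\kappa^2\av{(\mu-c_1')^2\phi^2}=(X-n)(X'-X-1),\qquad X^2\av{(\mu-c_1)^2}=n-v .
\]
In particular $X'>X+1$. Likewise $X''>X'$, so that $X'=n+2+\kappa^2/X''\le X+2$. Since $\Lambda(\Lambda-n-1)=\kappa^2$, we obtain
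\[
X+1\le\Lambda\le X'\le X+2\le\tfrac43\Lambda,\qquad\Lambda(1-b^2)=n+1 .
\]
This gives $c_1'\ge\frac34b$. With $n-1\ge\frac13(1-b^2)\Lambda$, it gives the bound on~$\ell$. Also $bX\le X\sqrt{X^2-4}/(X+1)\le X-1$.

We have $\av{\mu,A\mu}=(n-1)/X$, and
\[
\|A\mu\|^2=\av{(1-\mu^2)(n-1+2\kappa\mu)}=\frac{n-1}X(2X-n-1).
\]
The Cauchy--Schwarz inequality then gives $n-v\ge(n-1)X/(2X-n-1)$. In terms of $\sigma=\frac{X-n}{n-1}>0$, we get
\begin{equation}\label{v}
v\le\frac{(n+1)\sigma}{1+2\sigma},\qquad0<\kappa(c_1-c_1')=\frac{X-n+v}X\le\frac{2\sigma}{1+2\sigma}.
\end{equation}

\emph{Poincar\'e constants.} Let $A_N$ be the operator $A$ in dimension~$N$, and let $\mathcal A_N$ be its restriction to functions of~$\mu$:
\[
\mathcal A_Nf=-(1-\mu^2)f''+\big((N-1)\mu-\kappa(1-\mu^2)\big)f' .
\]
As in~\cite{DFL}, we reduce the spectral gap to two problems in one variable. Let $E_N(j)$ be the lowest eigenvalue of $\mathcal A_{N+2}+j\kappa\mu$. It is concave in~$j$, and $E_N(0)=0$. The substitution $f\mapsto e^{-\kappa\mu}f(-\mu)$ shows that the spectrum is invariant under $j\mapsto N+1-j$. Hence $E_N(2)\ge E_N(1)\ge0$.

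On functions orthogonal to all functions of~$\mu$, separation of variables gives $A_N\ge N-1+E_N(1)$. The derivative of a nonconstant eigenfunction of $\mathcal A_N$ is an eigenfunction of $\mathcal A_{N+2}+N-1+2\kappa\mu$, with the same eigenvalue. So the gap of $A_N$ is $N-1+E_N(1)$.

This is the lowest Dirichlet eigenvalue on the hemisphere $y_1>0$. It is at least $\inf A_Nf/f$ for any smooth $f$ which is positive there. We take $f=y_1/(1+b\mu)$ and put $\mu_b=\frac{\mu+b}{1+b\mu}$. Since $\kappa=(n+1)b/(1-b^2)$, a direct computation gives
\[
\frac{A_Nf}f=\frac{N-1-(N-n)b\mu_b+2b^2\mu_b^2}{1-b^2}.
\]
So the gap is at least $\ell_e$ for $N=n$, and at least $\ell_z$ for $N=n+2$. This proves the first half of~\eqref{G1}.

\emph{Proof of \eqref{G1}--\eqref{G3}.} A function $U$ which is even in $y_i$ lifts to the sphere of~$\mathbb R^{n+2}$, if we regard $|y_i|$ as the length of a vector of~$\mathbb R^3$. Therefore
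\begin{equation}\label{lift}
\av{y_i^2|\nabla_\omega U|^2}\ge\ell_z\min_{c\in\mathbb C}\av{y_i^2|U-c|^2}.
\end{equation}
Write $u_o=\phi U$. Then $\av{\phi^2U}=0$ and $\|u_o\|_A^2=\av{\phi^2|\nabla_\omega U|^2}+\av{(n-1+\kappa\mu)|u_o|^2}$, which gives~\eqref{G2}. Factoring out $\phi e^{-\kappa\mu}$ instead of~$\phi$ gives $\|u_o\|_A^2\ge\av{(n-1-n\kappa\mu)|u_o|^2}$. Adding $n$ times~\eqref{G2}, we get the second half of~\eqref{G1}.

If $\iota=1$, we may subtract a constant from $u_e$ in~\eqref{G3}, and then apply~\eqref{lift}. If $\iota=0$, then $u_e$ is odd in $y_1$ and in~$y_2$. On such functions $A\ge2n+E_{n+2}(2)\ge\ell_z$, and \eqref{G3} follows again.

\emph{The function $r$.} By~\eqref{ur}, $\delta^2=X-1-c_0$ and $\delta^2\le\sqrt v\,\|r\|$. Hence $\delta^2\le v/\ell_o$. Since $\frac{X+1}{n+1}=1+\frac{n-1}{n+1}\sigma$, we have $\frac{\ell_o}{n+1}\ge\frac13+\frac59(1+\frac\sigma3)$. Therefore
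\begin{equation}\label{delta}
\delta^2\le\frac{27\sigma}{(1+2\sigma)(5\sigma+24)}\le\min\Big(\frac13,\frac{1+\sigma}5\Big).
\end{equation}
As $X-1\ge1+\sigma$, we get $c_0\ge4\delta^2$. Also, $\av{A\phi,A^{-1}\phi}=1$ gives $c_0=n-1+\kappa\widetilde c_1$. So $\widetilde c_1=c_1'-\delta^2/\kappa<c_1$, a fact used in Section~\ref{unstable}.

It remains to prove that $\av{r,y_1^2\phi}\le0$. As $r/\phi$ depends only on~$\mu$, this is equivalent to $\av{r,\mu^2\phi}\ge0$. We have
\[
Ar=\big(\kappa(\mu-c_1')+\delta^2\big)\phi,\qquad A(\mu\phi)=(2n\mu+2\kappa\mu^2-\kappa)\phi .
\]
The symmetry of $A$ then gives
\[
2\kappa^2\av{r,\mu^2\phi}=v-(3n-X)\delta^2 .
\]
The sum of the two lowest eigenvalues of $\mathcal A_{n+2}+j\kappa\mu$ is the minimum of its trace over planes. So this sum is concave in~$j$, and it is symmetric about $j=\frac{n+1}2$. At $j=1$ it is thus at least its value at $j=0$, which is $n+1+E_{n+2}(2)\ge n+1$. Taking the plane spanned by $1$ and~$r/\phi$, we find
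\[
(X-n)+\frac{\delta^2}{\|r\|^2}-(n-1)\ge n+1 .
\]
Hence $v\ge\delta^4/\|r\|^2\ge(3n-X)\delta^2$.\qed

\subsection{Proof of Lemma~\ref{constants}}\label{appnum}

If $\iota=1$, then $k=3X/X'-1$ and $\|Y\|_A^2=4X(1-3/X')$. If $\iota=0$, then $k=X/X'$ and $\|Y\|_A^2=2X(1-2/X')$. From $X+1\le X'\le X+2$, we get $\|Y\|_A^2\le2Xk$ and
\[
k_0\le k\le\frac{2X-1}{X+1}\le\frac{X+1}3\le\ell_e .
\]
The bound $k_0\le0.27X$ follows from $0.27X^2-1.46X+2>0$. If $\iota=1$, then $\frac1k\le\frac{\sigma+4}{2(\sigma+1)}$, because $X\ge\sigma+2$. So \eqref{v} gives
\[
\kappa(c_1-c_1')\Big(\frac1k+\frac15\Big)\le\frac{\sigma(7\sigma+22)}{5(1+\sigma)(1+2\sigma)}\le1 .
\]

We now insert \eqref{wbar} in~\eqref{N}. The two numbers are bounded by $a_1\eta^2+b_1t^2$ and $a_2\eta^2+b_2t^2$, and we must show that $a_i\le\frac43$ and $b_i\le\frac23$.

\emph{The case $n=2$.} Here $X=\sigma+2$, $\ell_e\ge\frac{\sigma+3}3$, $\ell_z\ge\frac{5(\sigma+3)}6$ and $\ell_o\ge\frac{5\sigma+24}9$. By~\eqref{delta},
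\[
a_1\le\frac{729\,\sigma(\sigma+2)(\sigma+4)(25\sigma^2+128\sigma+141)}{5(\sigma+1)(\sigma+3)(2\sigma+1)(5\sigma+24)^3}\le\frac43 .
\]
Indeed, four times the denominator minus three times the numerator is
\[
5000\sigma^6+39825\sigma^5+86614\sigma^4+50277\sigma^3+234630\sigma^2+816264\sigma+829440 .
\]
Using only $\delta^2\le\frac13$, we have
\[
b_1\le\frac{189(\sigma+2)(\sigma+4)}{4(\sigma+1)(5\sigma+24)^2}\le\frac{21}{32},\qquad
a_2\le\frac{648\sigma^3+6012\sigma^2+16866\sigma+12852}{150(5\sigma^3+44\sigma^2+111\sigma+72)}\le\frac43,
\]
where the last inequality holds coefficient by coefficient. Finally,
\[
b_2\le\frac{567\,\sigma(27\sigma+102)}{200(\sigma+1)(\sigma+3)(2\sigma+1)(5\sigma+24)}\le\frac{77\sigma^2+290\sigma}{266\sigma^2+255\sigma+72}\le\frac23,
\]
since $301\sigma^2-360\sigma+144>0$.

\emph{The case $n\ge3$.} Here $X\ge3$, $\ell_e\ge\frac{X+1}2$, $\ell_z\ge\frac78(X+1)$ and $\ell_o\ge n-1+\frac{21}{32}(X+1)$. In particular $\ell_o\ge4$ and $\ell_o\ge\frac{21}{32}(X+2)$. We get
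\[
\delta^2\le\frac{64\sigma}{(1+2\sigma)(21\sigma+74)}\le\frac14,\qquad\frac{X+1}{\ell_o}\le\frac{32(\sigma+2)}{21\sigma+74}.
\]
The product of these two rational functions is at most~$\frac14$, because
\[
882\sigma^3-1535\sigma^2-2324\sigma+5476=882\sigma\big(\sigma-\tfrac32\big)^2+1111\sigma^2-4308.5\,\sigma+5476>0 .
\]
Therefore
\begin{gather*}
a_1\le\frac{2\delta^2(X+1)}{\ell_o}\Big(\frac{X+1}{\ell_o}+\frac{X+1}{\ell_z}\Big)\le\frac12\Big(\frac{32}{21}+\frac87\Big)=\frac43,\qquad
b_1\le\frac72\cdot\frac{32}{21}\cdot\frac1{16}=\frac13 .
\end{gather*}
Since $\delta^2(\frac1{k_0}+\frac1{25})\le0.26\,\frac{X+2}X$, we also have
\[
a_2\le0.26\Big(2+\frac{32}{21}\Big)<1,\qquad b_2\le0.26\cdot\frac53\cdot\frac78<\frac12 .
\]
This ends the proof.\qed

\end{document}
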